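\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\ML}{\mathsf E}
\newcommand{\pp}{\mathbf p}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{Eventual Dissipation of the Original Energy\\ for Time-Fractional Phase-Field Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the original energy of the time-fractional Allen--Cahn, Cahn--Hilliard and molecular beam epitaxy equations is strictly decreasing after a finite time, for every order $\alpha\in(0,1)$ and an open dense set of initial data. For these data the solution converges to a linearly stable equilibrium, and both the energy and its time derivative obey exact power laws. No smallness of the data and no nondegeneracy of the equilibria is assumed. The restriction to generic data cannot be dropped in general: for $\alpha>2/3$ we construct an Allen--Cahn solution whose energy increases at all large times. The analysis rests on a reformulation in logarithmic time, in which the solution is a critical point of a proximal functional with a moving center.
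\end{abstract}

{\bf AMS: } 35R11, 35B40, 35K55, 74A50

\section{Introduction}

The classical phase-field equations are gradient flows. The decay of their energy governs the long-time dynamics and serves as a test for numerical schemes. We study what remains of this property for the time-fractional equations
\begin{equation}\label{eq:pf}
\partial_t^\alpha u=\GG\left(-\varepsilon^2\Delta u+F'(u)\right),\qquad u(0)=u_0,
\end{equation}
on the torus $\Omega=(\R/2\pi\mathbb Z)^d$, $d\le3$. Here $\varepsilon>0$, $F(u)=\frac14(1-|u|^2)^2$, and
\[
\partial_t^\alpha u(t)=\frac1{\Gamma(1-\alpha)}\int_0^t\frac{\partial_ru(r)}{(t-r)^\alpha}\dd r,\qquad 0<\alpha<1 .
\]
The choice $\GG=-1$ gives the Allen--Cahn (AC) equation, and $\GG=\Delta$ gives the Cahn--Hilliard (CH) equation. The molecular beam epitaxy (MBE) equation with slope selection is \eqref{eq:pf} for the gradient $u$ of the height function, with $\GG=\nabla\operatorname{div}$. In all three cases the energy satisfies
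\begin{equation}\label{eq:energy}
E(u)=\int_\Omega\Big(\frac{\varepsilon^2}2|\nabla u|^2+F(u)\Big)\dd x,\qquad
\frac{\rm d}{{\rm d}t}E(u)=\int_\Omega\partial_tu\cdot\GG^{-1}\partial_t^\alpha u\dd x .
\end{equation}
For $\alpha<1$ the last integral has no evident sign.

Tang, Yu and Zhou \cite{TYZ} showed that the energy never exceeds its initial value. The fractional law $\partial_t^\alpha E\le0$ was found numerically in \cite{DYZ} and proved in \cite{QTY}; see also \cite{LQX}. Decreasing modified energies with a memory term were constructed in \cite{LTZ,FKW,QTWY}. Quan and Wang \cite{QW} carried the energy bound and the fractional law over to L2 schemes. They concluded by pointing out that dissipation of $E$ itself is open even for the continuous problem. More recently, Fritz \cite{Fritz} built a semiconvex energy on $\R^2$ that increases for some time along a flow of order $1/2$, so the gradient structure alone does not give monotonicity. He asked whether monotonicity can be recovered for nonconvex energies under stability assumptions. Concerning long-time behavior, Vergara and Zacher \cite{VZ} proved convergence to equilibrium for exponentially tempered kernels, and local stable manifolds of fractional ordinary differential equations were constructed in \cite{CDST}.

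In this work we prove that the classical dissipation law holds after a finite time for generic data. For an open dense set of $u_0$ in $H^2$, the solution converges to a linearly stable equilibrium $u_\infty$, and
\begin{equation}\label{eq:main}
E(u(t))-E(u_\infty)\sim c\,t^{-\alpha m},\qquad
\frac{\rm d}{{\rm d}t}E(u(t))\sim-c\,\alpha m\,t^{-\alpha m-1}\qquad(t\to\infty),
\end{equation}
with $c>0$ and a rational $m\in(1,2]$. This is Theorem \ref{thm:main}. It holds for all three models, all $\alpha$ and all $\varepsilon$, and the equilibria may be degenerate and non-isolated. To our knowledge it is the first pointwise dissipation law at large times for the original energy of \eqref{eq:pf} with large data. Theorem \ref{thm:example} shows that, at least for the AC equation with $\alpha>2/3$, both the exceptional set and the waiting time are necessary.

The starting point is to write \eqref{eq:pf} as
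\[
\nabla E(u)=\lambda(\xi-u),\qquad \lambda=t^{-\alpha}/\Gamma(1-\alpha),
\]
where the center $\xi(t)$ contains all the memory. For $\xi$ near a generic $u_0$, the solutions $u$ of this equation form finitely many analytic branches. We then establish two properties of the flow. First, the solution eventually stays on one branch, and $\xi-u_0$ and $t\partial_t\xi$ tend to zero. This gives \eqref{eq:main} with $c\ne0$. Second, no open set of data can follow a strongly unstable branch, which gives $c>0$. For ordinary gradient systems, avoidance of saddles follows from the invertibility of the flow. That argument is unavailable here, because the initial data form only a thin subset of the space of histories. We use instead the fact that a Caputo flow never erases the roughness of its initial datum.

Several tools are borrowed. The generic branch structure is in the spirit of \cite{DIL} and relies on Paw\l ucki's theorem \cite{Paw}. We use the memory identity of \cite{QTWY} together with the relative energy method \cite{Daf}.

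Section \ref{sect2} contains the reformulation and its basic properties. The energy law is proved in Section \ref{sect3}, and Section \ref{sect4} gives the example. After a short conclusion, two appendices supply the regularity theory and the argument with rough data.

\section{Analysis of the Caputo flow}\label{sect2}

For the CH equation we fix the conserved mean $\bar m$, subtract it from $u$, and read $F(u)$ as $F(\bar m+u)$. In the other two cases we put $\bar m=0$. Let $\HH$ be $L^2(\Omega)$ for AC, the zero-mean part of $H^{-1}(\Omega)$ for CH, and the space of gradient fields in $H^{-1}(\Omega)^d$ for MBE. We write $(\cdot,\cdot)$ for the $L^2$ pairing and equip $\HH$ with $\ip{v,w}=((-\GG)^{-1}v,w)$ and the associated norm $\|\cdot\|$. The space of initial data is $V=\HH\cap H^2$, with the $H^2$ norm.

On $\HH$, the operator $-\GG$ is the Fourier multiplier $g(k)=1$ (AC) or $g(k)=|k|^2$ (CH, MBE). Let $A=-\GG(1-\varepsilon^2\Delta)$, with symbol $a(k)\geq1$. Its domain $X$ is $H^2$ for AC and $\HH\cap H^3$ otherwise. With $f(u)=F'(u)-u$, the gradient and the Hessian of $E$ in $\HH$ are
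\[
\nabla E(v)=Av-\GG f(v),\qquad \LL(v)=A-\GG f'(v).
\]
The operator $\LL(v)$ is self-adjoint on $X$, is bounded below, and has compact resolvent. An equilibrium $v$ is called \emph{linearly stable} if $\LL(v)\ge0$.

We use the following facts about the Mittag-Leffler functions $\ML_{\alpha,b}$; see \cite{GKMR}. First,
\begin{equation}\label{eq:ML}
\partial_t\big[t^{b-1}\ML_{\alpha,b}(-at^\alpha)\big]=t^{b-2}\ML_{\alpha,b-1}(-at^\alpha),\qquad
\ML_{\alpha,b}(-x)=\frac{1}{\Gamma(b-\alpha)x}+O(x^{-2})\quad(x\to\infty).
\end{equation}
Second, $t^{b-1}\ML_{\alpha,b}(-at^\alpha)$ is completely monotone for $\alpha\le b\le1$. In particular, $\ML_{\alpha,1}(-x)$ is comparable to $(1+x)^{-1}$ on $[0,\infty)$.

The integral form of \eqref{eq:pf} is
\begin{equation}\label{eq:mild}
u(t)=S(t)u_0+\int_0^tQ(t-r)f(u(r))\dd r,
\end{equation}
where $S(t)=\ML_{\alpha,1}(-t^\alpha A)$ and $Q(t)=t^{\alpha-1}\ML_{\alpha,\alpha}(-t^\alpha A)\GG$. By \eqref{eq:ML}, the symbol of $Q$ satisfies
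\begin{equation}\label{eq:Q}
t^j|\partial_t^j\widehat Q(t,k)|\le \frac{C_j\,g(k)\,t^{\alpha-1}}{(1+a(k)t^\alpha)^{2}}\le C_j\ip{k}^{-7/4}\min(t^{\kappa_0-1},t^{-1-\alpha}),\qquad\kappa_0=\frac\alpha{16},
\end{equation}
where $\ip k=1+|k|$. The next lemma is proved in Appendix \ref{appA}.

\begin{lemma}[Regularity]\label{lem:reg}
For $u_0\in V$, equation \eqref{eq:mild} has a unique solution $u\in C([0,\infty);V)$, and \eqref{eq:pf} holds in $\HH$ for $t>0$. Moreover:
\begin{itemize}
\item[(1)] for $j\ge0$ and $T>1$, the map $u_0\mapsto(t\partial_t)^ju$ is smooth from $V$ to $C([0,T];V)\cap C([1/T,T];X)$;
\item[(2)] the orbit is precompact in $V$, and each $\partial_t^ju$ is bounded in $X$ on $[1,\infty)$.
\end{itemize}
\end{lemma}

\subsection{Reformulation in logarithmic time}

Put $s=\log t$. We keep the letter $u$ for the function of $s$, and a prime on a function of time always means ${\rm d}/{\rm d}s$. Integration by parts gives
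\begin{equation}\label{eq:marchaud}
\Gamma(1-\alpha)\,\partial_t^\alpha u=\frac{u(t)-u_0}{t^\alpha}+\alpha\int_0^t\frac{u(t)-u(t-r)}{r^{1+\alpha}}\dd r .
\end{equation}
Substituting $t-r=te^{-\sigma}$, we obtain $\partial_t^\alpha u=\lambda(u-u_0+\KK u)$, where
\[
\lambda=\frac{e^{-\alpha s}}{\Gamma(1-\alpha)},\qquad
\KK v(s)=\int_0^\infty K(\sigma)\big(v(s)-v(s-\sigma)\big)\dd\sigma,\qquad
K(\sigma)=\frac{\alpha e^{-\sigma}}{(1-e^{-\sigma})^{1+\alpha}} .
\]
Hence \eqref{eq:pf} becomes
\begin{equation}\label{eq:reform}
\nabla E(u)=\lambda(\xi-u),\qquad \xi=u_0-\KK u .
\end{equation}
For $\operatorname{Re}z>0$, the Caputo derivative of $t^z$ shows that $\KK e^{zs}=\widehat K(z)e^{zs}$, with
\begin{equation}\label{eq:symbol}
\widehat K(z)=\frac{\Gamma(1-\alpha)\Gamma(1+z)}{\Gamma(1+z-\alpha)}-1\sim\Gamma(1-\alpha)z^\alpha\qquad(|z|\to\infty).
\end{equation}

We also need a short-range part of $\KK$. Fix a smooth nonincreasing function $\chi_1$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $0<\rho<1$, let $\KK_\rho$ be the operator with kernel $K_\rho(\sigma)=\chi_1(\sigma/\rho)K(\sigma)$. For an $\HH$-valued function $v$ set
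\[
W=\frac12\int_0^\infty K(\sigma)\|v(s)-v(s-\sigma)\|^2\dd\sigma,\qquad
D=-\frac12\int_0^\infty K'(\sigma)\|v(s)-v(s-\sigma)\|^2\dd\sigma,
\]
and define $W_\rho$, $D_\rho$ in the same way from $K_\rho$.

\begin{lemma}[Properties of $\KK$]\label{lem:K}
Let $v$ be $C^1$, with $v$ and $v'$ bounded on left half-lines. Then
\begin{align*}
\ip{\KK v,v'}&=W'+D, & W+\|\KK v\|^2&\le CD,\\
\ip{\KK_\rho v,v'}&=W_\rho'+D_\rho, & W_\rho+\|\KK_\rho v\|^2&\le C\rho^{1-\alpha}D_\rho,
\end{align*}
where $C$ depends only on $\alpha$.
\end{lemma}
\begin{proof}
Differentiation gives $W'=\ip{\KK v,v'}-\frac12\int K\,\partial_\sigma\|v(s)-v(s-\sigma)\|^2\dd\sigma$. Integration by parts yields the first identity, and the second is obtained in the same way. We have $-K'/K=(1+\alpha e^{-\sigma})/(1-e^{-\sigma})\ge\max(1,1/\sigma)$, and hence $-K_\rho'\ge K_\rho/\sigma$. The inequalities now follow from the Cauchy--Schwarz inequality, because $\int\min(1,\sigma)K<\infty$ and $\int\sigma K_\rho\le C\rho^{1-\alpha}$.
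\end{proof}

Taking $v=u$, we recover the modified energy law of \cite{QTWY}:
\begin{equation}\label{eq:modified}
\widetilde E=E(u)+\lambda\big(\tfrac12\|u-u_0\|^2+W\big),\qquad
\widetilde E'=-\lambda D-\alpha\big(\widetilde E-E(u)\big)\le0 .
\end{equation}

\subsection{Branches of critical points}

For $\lambda>0$ and $\xi\in\HH$, the solutions $v\in X$ of
\begin{equation}\label{eq:prox}
\nabla E(v)=\lambda(\xi-v)
\end{equation}
are the critical points of the proximal functional $\Phi(v,\xi)=\lambda^{-1}E(v)+\frac12\|v-\xi\|^2$.

We call $u_0\in V$ \emph{regular} if there are an integer $q\ge1$, a number $\delta>0$ and finitely many maps
\[
J_i:\{(\theta,\xi)\in\R\times\HH:\ |\theta|<\delta,\ \|\xi-u_0\|<\delta\}\to X
\]
with the following properties for $\theta>0$ and $\lambda=\theta^q$.
\begin{itemize}
\item[(R1)] The solutions of \eqref{eq:prox} are exactly the points $J_i(\theta,\xi)$.
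\item[(R2)] The critical values $M_i(\theta,\xi)=\Phi(J_i(\theta,\xi),\xi)$ satisfy $M_i-M_j=\theta^{n_{ij}}b_{ij}(\theta,\xi)$ for $i\ne j$, with integers $n_{ij}$.
\item[(R3)] $E(J_i)=E_i+\lambda^{m_i}e_i(\theta,\xi)$, with constants $E_i$ and rational numbers $m_i>0$.
\end{itemize}
Here $J_i$, $b_{ij}$, $e_i$ are required to be real analytic on the whole domain, including $\theta=0$, and bounded together with each of their derivatives. Moreover, $|b_{ij}|$ and $|e_i|$ must be bounded away from zero. The definition does not involve $\alpha$. By (R2), different branches never meet for $\theta>0$.

\begin{lemma}\label{lem:generic}
The regular data form an open dense subset of $V$.
\end{lemma}

We use analytic cell decomposition of bounded subanalytic sets \cite{DM} and the following Puiseux theorem with parameters \cite{Paw}. \emph{Let $U\subset\R^n$ be open, bounded and subanalytic, and let $y(\lambda,p)$ be a bounded analytic function on $(0,\lambda_1)\times U$ with subanalytic graph. Then there is an integer $q\geq1$ such that $y(\theta^q,p)$ extends analytically to a neighborhood of $(0,p_0)$, for every $p_0\in U$ outside a nowhere dense set.}

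\begin{proof}
Openness is clear from the definition. We prove density.

Pairing \eqref{eq:prox} with $v$ bounds $v$ in $H^1$, uniformly for bounded $\xi$ and $0\le\lambda\le1$. Write $v=\lambda A^{-1}(\xi-v)+A^{-1}\GG f(v)$. Since $A^{-1}\GG$ gains two derivatives, $v$ is bounded in $H^2$, and then the last term is bounded in $H^4$. Thus the set $\mathcal C$ of equilibria is compact in $X$, and the solutions of \eqref{eq:prox} approach $\mathcal C$ in $X$ as $\lambda\to0$.

Let $v_*\in\mathcal C$, let $P$ be the orthogonal projection onto $N=\ker\LL(v_*)$, and put $\xi^\perp=(I-P)\xi$. By the analytic implicit function theorem, the $N^\perp$-component of \eqref{eq:prox} is equivalent, near $v_*$, to
\[
v=v_*+y+Z(y,\lambda,\lambda\xi^\perp),\qquad y\in N,\quad|y|<r .
\]
Here $Z$ takes values in $X\cap N^\perp$ and is analytic for $|y|<3r$ and small $(\lambda,\lambda\xi^\perp)$. The remaining component reads
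\[
\Psi(\lambda,y,\xi^\perp):=\lambda^{-1}P\nabla E(v)+Pv=P\xi .
\]

Fix $u_0\in V$. Consider the triples $(p,\lambda,y)$ with $p\in N$ near $Pu_0$, $\lambda>0$ small, $|y|<r$ and $\Psi(\lambda,y,u_0^\perp)=p$. They form a bounded subanalytic set of dimension at most $\dim N+1$. Take an analytic cell decomposition with the variables in this order. By the dimension bound, the cells of this set over an open cell of the $(p,\lambda)$-space are graphs. We apply the Puiseux theorem to them. After an arbitrarily small change of $Pu_0$, the solutions $y$ for small $\lambda=\theta^q$ and $p$ near $Pu_0$ are given by finitely many functions $y_l(\theta,p)$ that are analytic near $(0,Pu_0)$.

We now let $\xi^\perp$ vary. Since $Z$ depends on $\xi$ only through $\lambda\xi^\perp$, the difference
\[
\Theta(\lambda,y,\xi)=\Psi(\lambda,y,u_0^\perp)-\Psi(\lambda,y,\xi^\perp)
\]
is analytic across $\lambda=0$. Both $\Theta$ and $D_y\Theta$ are $O(\|\xi-u_0\|)$ on $|y|\le2r$. For $\xi$ near $u_0$, the equation $\Psi=P\xi$ with $|y|<r$ therefore holds if and only if
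\[
y=y_l\big(\theta,P\xi+\Theta(\theta^q,y,\xi)\big)\quad\text{for some }l .
\]
The right-hand side is a contraction of $\{|y|\le2r\}$, and its fixed point is analytic in $(\theta,\xi)$ near $(0,u_0)$. This describes all solutions near $v_*$, and the description persists under small changes of $u_0$. We cover $\mathcal C$ by finitely many such neighborhoods, treat them one after another, and take a common $q$. This gives (R1). Repeated branches are discarded.

Since $J_i$ is a critical point of $\Phi$, we have
\begin{equation}\label{eq:gradM}
\nabla_\xi M_i=\xi-J_i .
\end{equation}
Hence $M_i-M_j$ does not vanish identically. Differentiating \eqref{eq:prox} in $\xi$ gives $(\lambda+\LL(J_i))D_\xi J_i=\lambda I$. In particular, $D_\xi J_i$ is symmetric and injective for $\theta>0$. The gradient $\nabla_\xi E(J_i)=\lambda (D_\xi J_i)(\xi-J_i)$ therefore does not vanish identically, because $\xi$ need not lie in $X$. It does vanish at $\theta=0$. Factoring out the highest powers of $\theta$, we obtain (R2) and (R3) with $b_{ij}(0,\cdot)$ and $e_i(0,\cdot)$ not identically zero. Since $V$ is dense in $\HH$, the zero sets of these analytic functions are nowhere dense in $V$. A last small change of $u_0$ and a smaller $\delta$ finish the proof.
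\end{proof}

\begin{lemma}[Properties of a branch]\label{lem:branch}
Let $J$ be a branch at a regular datum, with associated $M,m,e$. Put $B=D_\xi J$ and $p=\xi-J$.
\begin{itemize}
\item[(1)] For $\theta>0$, $B=(1+\LL(J)/\lambda)^{-1}$ and $\lambda\partial_\lambda J=Bp$. At $\theta=0$, $B$ is symmetric and has finite rank.
\item[(2)] $|\Phi(J(\theta,\xi),\zeta)-M(\theta,\zeta)|\le C\|\xi-\zeta\|^2$.
\item[(3)] $1<m\le2$.
\item[(4)] If $e<0$, the lowest eigenvalue of $1+\LL(J)/\lambda$ tends to $-\infty$ as $\theta\to0$, uniformly in $\xi$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Differentiate \eqref{eq:prox} in $\xi$ and in $\lambda$. At $\theta=0$ we get $\LL(J)B=0$.

(2) The expression vanishes at $\xi=\zeta$, and its gradient in $\xi$ is $B(\xi-\zeta)$.

(3) Differentiating (R3) gives
\begin{equation}\label{eq:pBp}
\ip{p,Bp}=\lambda^{m-1}\big(me+O(\theta)\big),\qquad Bp=\lambda^{m-1}\nabla_\xi e .
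\end{equation}
Since $Bp=q^{-1}\theta\partial_\theta J\to0$, we have $m>1$. If $m>2$, then $p=(1+\LL(J)/\lambda)Bp$ tends to zero when tested against $X$. This means $J(0,\xi)=\xi$ for all $\xi$, contrary to (1).

(4) By \eqref{eq:pBp}, the Rayleigh quotient of $1+\LL(J)/\lambda$ at $Bp$ is at most $-c\lambda^{1-m}$ for small $\theta$.
\end{proof}

\subsection{Estimates for indefinite coefficients}

Let $\KK^*v(s)=\int_0^\infty K(\sigma)(v(s)-v(s+\sigma))\dd\sigma$ be the adjoint of $\KK$. For $\nu>0$ we write
\[
\|v\|_\pm=\|e^{\pm\nu s}v\|_{H^{\kappa_1}(\R;\HH)},\qquad\kappa_1=(1-\alpha)/2 .
\]
The next lemma requires no sign condition on $B$.

\begin{lemma}\label{lem:linear}
Let $B_0$ be symmetric and of finite rank. For every sufficiently large $\nu$ there are $\epsilon_0,C>0$ with the following property. If $B(s)$, $s\in\R$, are symmetric operators with Lipschitz constant at most $1$ and $\|B(s)-B_0\|\le\epsilon_0$, then
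\[
\|\eta\|_-\le C\|\eta+\KK B\eta\|_-,\qquad \|\zeta\|_+\le C\|\zeta+\KK^*B\zeta\|_+
\]
whenever $e^{-\nu s}\eta$ and $e^{\nu s}\zeta$ belong to $H^1(\R;\HH)$.
\end{lemma}
\begin{proof}
After conjugation with the weight, we must estimate $\eta\in H^1$ by $h=\eta+\mathcal TB\eta$, where $\mathcal T$ is the multiplier $\widehat K(\nu\pm i\omega)$. Put $w=B\eta$. Symmetry of $B$ gives $\int\ip{\eta,w'}=\frac12\int\ip{B'\eta,\eta}$. The imaginary part of \eqref{eq:symbol} gives
\[
\Big|\int\ip{\mathcal Tw,w'}\dd s\Big|\ge c\|w\|_{H^{1-\kappa_1}}^2-C\|w\|_{L^2}^2 .
\]
Pairing $h$ with $w'$ therefore yields $\|w\|_{H^{1-\kappa_1}}\le C(\|h\|_{H^{\kappa_1}}+\|\eta\|_{L^2})$. Since $\eta=h-\mathcal Tw$ and $1-\kappa_1-\alpha=\kappa_1$, we obtain
\[
\|\eta\|_{H^{\kappa_1}}\le C\big(\|h\|_{H^{\kappa_1}}+\|\eta\|_{L^2}\big)\le C\|h\|_{H^{\kappa_1}}+\tfrac12\|\eta\|_{H^{\kappa_1}}+C\|\eta\|_{H^{-\alpha}} .
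\]
For large $\nu$, we have $|1+b\widehat K(\nu\pm i\omega)|\ge1$ for each of the finitely many eigenvalues $b$ of $B_0$. Thus $(I+\mathcal TB_0)\eta=h-\mathcal T(B-B_0)\eta$ gives $\|\eta\|_{H^{-\alpha}}\le\|h\|_{L^2}+C\epsilon_0\|\eta\|_{L^2}$. It remains to take $\epsilon_0$ small.
\end{proof}

\section{Dissipation of the original energy}\label{sect3}

In this section $\kappa$ denotes a small positive exponent that may decrease from line to line.

\subsection{Eventual monotonicity}

Let $u_0$ be regular and put $\theta(s)=\lambda(s)^{1/q}$. We call a large time $s$ \emph{good} if $\|\xi(s)-u_0\|<\delta$, and \emph{bad} otherwise. At a good time, \eqref{eq:reform} and (R1) give $u=J_j(\theta,\xi)$ for a unique $j=j(s)$.

\begin{lemma}\label{lem:conv}
There is an equilibrium $u_\infty$ such that $\|u(s)-u_\infty\|\le Ce^{-\kappa s}$. Moreover, $u_\infty=J_i(0,u_0)$ for at least one $i$.
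\end{lemma}
\begin{proof}
Here $W$ and $D$ are those of $u$. By \eqref{eq:modified}, $\widetilde E$ decreases to a limit $E_\infty$ and $\int^\infty\lambda D\dd s<\infty$. In the variable $t$, the latter bound implies
\[
\int_2^\infty\!\!\int_0^1\|u(t)-u(t-r)\|^2\dd r\dd t<\infty .
\]
Since $u$ is Lipschitz for $t\ge1$, it follows that $u(t)-u(t-r)\to0$ for every $r$. Dominated convergence in \eqref{eq:marchaud} gives $\nabla E(u)\to0$, and in the same way $\lambda W\to0$. Hence $E(u)\to E_\infty$, and the limit points of the orbit form a compact set of equilibria.

The functional $E$ is analytic on $\HH\cap H^1$ and its Hessian is Fredholm of index zero. The \L ojasiewicz--Simon inequality \cite{FM} therefore gives $|E(v)-E_\infty|\le C\|\nabla E(v)\|^{1+\kappa}$ near this compact set. By \eqref{eq:reform} and Lemma \ref{lem:K}, for large $s$,
\begin{equation}\label{eq:LS}
\lambda^{-1}|E(u)-E_\infty|\le C\lambda^\kappa(1+\|\xi\|^2)\le C\lambda^\kappa(1+D).
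\end{equation}
The function $(\widetilde E-E_\infty)/\lambda$ is nonnegative and has derivative $\alpha(E(u)-E_\infty)/\lambda-D$. So for a suitable $C_1$ and large $s$,
\[
L=(\widetilde E-E_\infty)/\lambda+C_1\lambda^\kappa\ge0\quad\text{satisfies}\quad L'\le-\tfrac12D .
\]
In particular, $L$ decreases to some $L_\infty$ and $\int^\infty D<\infty$.

Let $\Sigma$ be the finite set of numbers $\frac12\|J_i(0,u_0)-u_0\|^2$. We claim that
\[
\operatorname{dist}(L,\Sigma)\le C(D+e^{-\kappa s}).
\]
At bad times this holds because $D\ge c\delta^2$ and $L$ is bounded. At large good times we have $E_{j(s)}=E_\infty$ and $L=\Phi(u,u_0)-E_\infty/\lambda+W+C_1\lambda^\kappa$. The claim then follows from Lemma \ref{lem:branch}(2),(3) and $W+\|\xi-u_0\|^2\le CD$.

Consequently $L_\infty\in\Sigma$, and $L'\le-c(L-L_\infty)+Ce^{-\kappa s}$ for large $s$. This gives $\int_s^\infty D\le Ce^{-\kappa s}$. The integral $\int_s^{s+1}D$ controls the square of the $H^{(1+\alpha)/2}(s,s+1;\HH)$ seminorm of $u$, and hence the square of its oscillation on this interval. The first assertion follows by summation. The second follows by choosing times at which $D\to0$.
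\end{proof}

Convergence of $u$ does not control $\xi$ pointwise. Several branches may share the limit $u_\infty$, and fast jumps between them could produce infinitely many intervals of increasing energy. The next lemma excludes this.

\begin{lemma}[Selection of one branch]\label{lem:one}
There is an index $i$ such that, for all large $s$,
\[
u(s)=J_i(\theta(s),\xi(s)),\qquad\|\xi(s)-u_0\|+\|\xi'(s)\|\le Ce^{-\kappa s}.
\]
\end{lemma}
\begin{proof}
Keep only the branches with $J_i(0,u_0)=u_\infty$. After decreasing $\delta$, no other branch occurs at large good times. By (R2) we can number these branches so that $M_1<\dots<M_I$. Since $m_i>1$, the differences $M_i-M_j$ tend to zero at $\xi=u_0$, so $n_{ij}\ge1$. By \eqref{eq:gradM},
\begin{equation}\label{eq:sep}
\|J_i-J_j\|\le C\theta^{n_{ij}},\qquad c\,\theta^{n_{ij}}\le|M_i-M_j|\le C\theta^{n_{ij}} .
\end{equation}
Fix $\gamma\ge10$ larger than all $\alpha n_{ij}/q$, and put $\ell(s)=e^{-\gamma s}$. A small $\rho$ will be fixed below. In Steps 2 and 3 the constants are independent of $\rho$, while the meaning of ``large $s$'' may depend on it.

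\emph{Step 1: a smooth approximate solution on each branch.}
Let $k_\rho=K-K_\rho$ and $c_\rho=\int_0^\infty k_\rho$. Then $c_\rho\to\infty$ as $\rho\to0$, and
\[
\xi+(\KK_\rho+c_\rho)u=\phi,\qquad\phi=u_0+k_\rho*u .
\]
Let $\mathcal S_\beta$ be the class of smooth functions $v$ on a right half-line with $e^{\beta s}v^{(j)}\in L^2$ for all $j$. The operator $\KK_\rho$ preserves this class. The kernel $k_\rho$ vanishes near $0$, and it and all its derivatives are $O(e^{-\sigma})$. Lemma \ref{lem:conv} therefore gives $\phi-u_0-c_\rho u_\infty\in\mathcal S_\kappa$. We claim that for each $i$ there is $\xi_i\in u_0+\mathcal S_\kappa$ such that $u_i=J_i(\theta,\xi_i)$ satisfies
\begin{equation}\label{eq:residual}
r:=\xi_i+(\KK_\rho+c_\rho)u_i-\phi\in\mathcal S_{\gamma+1}.
\end{equation}

The choice $\xi_i=u_0$ gives $r\in\mathcal S_\kappa$. Suppose that $r\in\mathcal S_\beta$ with $\kappa\le\beta\le\gamma+1$, and let $B_0=D_\xi J_i(0,u_0)$. For small $\rho$, the symbol $c_\rho+\int K_\rho(\sigma)(1-e^{-z\sigma})\dd\sigma$ has real part at least $c_\rho-1$ on the line $\operatorname{Re}z=-\beta$. Since $B_0$ has finite rank, the symbol of $I+(\KK_\rho+c_\rho)B_0$ has a bounded inverse there. After cutting off $r$ on the left, the Fourier transform gives $\zeta\in\mathcal S_\beta$ with $\zeta+(\KK_\rho+c_\rho)B_0\zeta=-r$. The residual of $\xi_i+\zeta$ is
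\[
(\KK_\rho+c_\rho)\big[J_i(\theta,\xi_i+\zeta)-J_i(\theta,\xi_i)-B_0\zeta\big]\in\mathcal S_{\beta+\kappa}.
\]
Finitely many such corrections prove \eqref{eq:residual}.

\emph{Step 2: relative energy.}
Fix $i$ and put
\[
w=u-u_i,\qquad\eta=\xi-\xi_i=-\KK_\rho w-c_\rho w-r,\qquad R=\Phi(u,\xi_i)-\Phi(u_i,\xi_i).
\]
Let $B=D_\xi J_i(\theta,\xi_i)$. By Lemma \ref{lem:branch}(1), $u_i'=Bh$ with the bounded function $h=\xi_i'-\alpha(\xi_i-u_i)$. By \eqref{eq:reform}, $\nabla_v\Phi(u,\xi_i)=\eta$. Therefore
\begin{align*}
R'&=\ip{\eta,u'}+\alpha\lambda^{-1}\big(E(u)-E(u_i)\big)-\ip{w,\xi_i'}\\
&=\ip{\eta,w'}+\alpha R-\tfrac\alpha2\|w\|^2-\ip{w-B\eta,h}.
\end{align*}
Let $W_\rho$, $D_\rho$ be those of $w$, and define $Y=R+W_\rho+\frac12c_\rho\|w\|^2+\ip{r,w}$. Lemma \ref{lem:K} gives
\begin{equation}\label{eq:Yprime}
Y'=-D_\rho+\alpha R-\tfrac\alpha2\|w\|^2-\ip{w-B\eta,h}+\ip{r',w}.
\end{equation}

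Put $G=(M_{j(s)}-M_i)(\theta,\xi_i)$ at good times and $G=0$ at bad times. Then $G\to0$, and
\begin{equation}\label{eq:RG}
|R-G|\le C\|\eta\|^2,\qquad\|w-B\eta\|\le C(|G|+\|\eta\|^2).
\end{equation}
At good times this follows from Lemma \ref{lem:branch}(2), \eqref{eq:sep} and Taylor's formula. At bad times it follows from $\|\eta\|\ge\delta/2$ and \eqref{eq:LS}. Next,
\begin{equation}\label{eq:eta}
\|\eta\|\le2\|\KK_\rho w\|+2\|r\|+Cc_\rho|G| .
\end{equation}
This is clear if $\|c_\rho w+r\|\le\|\KK_\rho w\|$. Otherwise $\|\eta\|\le2\|c_\rho w+r\|=o(1)$ by Lemma \ref{lem:conv}, and we write
\[
(I+c_\rho B_0)\eta=-\KK_\rho w-r-c_\rho(w-B_0\eta).
\]
By \eqref{eq:RG}, the last term is at most $Cc_\rho|G|+o(1)\|\eta\|$. Since $\|(I+c_\rho B_0)^{-1}\|\le1$ for small $\rho$, \eqref{eq:eta} follows.

Combining \eqref{eq:eta} with $c_\rho w=-\eta-\KK_\rho w-r$ and Lemma \ref{lem:K}, we get
\begin{equation}\label{eq:small}
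\|\eta\|^2+c_\rho\|w\|^2+W_\rho\le C\rho^{1-\alpha}D_\rho+o(|G|+\ell).
\end{equation}
Hence, with $\epsilon=C\rho^{1-\alpha}$ small and $s$ large,
\begin{align}
|Y-G|&\le\epsilon D_\rho+\tfrac12|G|+\tfrac12\ell,\label{eq:Y1}\\
Y'&\le-\tfrac12D_\rho+C_0(|Y|+\ell).\label{eq:Y2}
\end{align}
For \eqref{eq:Y2} we used \eqref{eq:Yprime} and the consequence $|G|\le2|Y|+2\epsilon D_\rho+\ell$ of \eqref{eq:Y1}.

\emph{Step 3: choice of the branch.}
Fix $\rho$ so small that $4\epsilon(2C_0+\gamma)<\frac12$. If $|Y|\ge\ell$ and $YG\le0$, then \eqref{eq:Y1} gives $\epsilon D_\rho\ge|Y|/2$. The same conclusion holds whenever $|Y|=\ell$, because either $G=0$ or $|G|\ge4\ell$. In both situations,
\[
Y'\le-\Big(\frac1{4\epsilon}-2C_0\Big)|Y| .
\]
Thus $Y-\ell$ and $Y+\ell$ have negative derivatives at all their large zeros. So one of the three alternatives $Y>\ell$, $|Y|<\ell$, $Y<-\ell$ holds for all large $s$.

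If $Y>\ell$, then $(\log Y)'\le2C_0-(4\epsilon)^{-1}\mathbf 1_{\{G\le0\}}$ and $\log Y\ge-\gamma s$. Hence $\{G\le0\}$ has upper density less than $\frac12$. In other words, the good times with $j(s)>i$ have lower density greater than $\frac12$.

If $Y<-\ell$, then $(\log|Y|)'\ge-2C_0+(4\epsilon)^{-1}\mathbf 1_{\{G\ge0\}}$. Since $Y\ge-C/\lambda$, we also have $\log|Y|\le\gamma s$. Hence the good times with $j(s)<i$ have lower density greater than $\frac12$.

The first alternative is thus impossible for $i=I$, and the third is impossible for $i=1$. The first cannot hold for $i$ while the third holds for $i+1$, since the two sets of times would be disjoint. Therefore $|Y|<\ell$ holds for some $i$.

\emph{Step 4: pointwise bounds.}
For this $i$, \eqref{eq:Y2} gives $\int_s^\infty D_\rho\le C\ell(s)$. Then \eqref{eq:Y1} and \eqref{eq:small} give $\int_s^\infty\|\eta\|^2\le C\ell(s)$. On the other hand, $\xi=u+\lambda^{-1}\nabla E(u)$ and Lemma \ref{lem:reg}(2) give $\|\eta\|_{C^2[s,s+1]}\le Ce^{3s}$. By interpolation on $[s,s+1]$,
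\[
\|\eta\|_{C^1}\le C\|\eta\|_{L^2}^{2/5}\|\eta\|_{C^2}^{3/5}\le Ce^{(9-\gamma)s/5}.
\]
This proves the bound on $\xi$. In particular all large times are good. Since the branches do not meet, $j(s)$ is eventually constant.
\end{proof}

\begin{theorem}[Eventual monotonicity]\label{thm:mono}
Let $u_0$ be regular. Then $\|u(t)-u_\infty\|_{H^2}=O(t^{-\kappa})$ for an equilibrium $u_\infty=J_i(0,u_0)$, and \eqref{eq:main} holds with $m=m_i\in(1,2]$ and $c=e_i(0,u_0)\Gamma(1-\alpha)^{-m}\ne0$.
\end{theorem}
\begin{proof}
The convergence follows from Lemma \ref{lem:one}. By (R3), $E(u)-E(u_\infty)=\lambda^me_i(\theta,\xi)$. Since $\theta'\to0$ and $\xi'\to0$, the derivative of this expression in $s$ is $\lambda^m(-\alpha m\,e_i(0,u_0)+o(1))$.
\end{proof}

\subsection{Exclusion of unstable branches}

It remains to determine the sign of $c$. For this we use the adjoint of the linearized equation,
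\begin{equation}\label{eq:adj}
\psi(t)=\int_t^\infty Q(r-t)\,f'(u(r))\psi(r)\dd r,\qquad t\ge0 .
\end{equation}

\begin{lemma}\label{lem:adj}
Let $u_0$ be regular, and suppose that the lowest eigenvalue of $1+\LL(u)/\lambda$ tends to $-\infty$. Then for every $N$, equation \eqref{eq:adj} has a nonzero solution $\psi\in C([0,\infty);V)$ with $\|\psi(t)\|_V\le C(1+t)^{-N}$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:one}, $B(s)=(1+\LL(u)/\lambda)^{-1}$ tends to a finite rank operator $B_0$, and $B'\to0$, both as maps from $\HH$ to $X$. Fix a large $\nu\ge N+1$. Choose $s_0$ so that Lemma \ref{lem:linear} applies to $B$, extended as a constant to $s\le s_0$.

For large $s_*$, write the lowest eigenvalue of $B(s_*)^{-1}$ as $-\widehat K(\beta)$, with unit eigenvector $e_*$. Then $\beta\to\infty$ as $s_*\to\infty$. Let $\chi_0$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Define
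\[
\zeta^0=\beta^{1/2}e^{-\nu s_*}e^{-\beta(s-s_*)}e_*,\qquad
v=\chi_0(\beta(s-s_*))\big(B(s)-B(s_*)\big)\zeta^0,\qquad h=\KK^*v .
\]
We have $\|e^{\nu s}v\|_{H^j(\R;X)}\le C\beta^{j-1}$ for $j=0,1$. By interpolation, $e^{\nu s}h=O(\beta^{-\kappa_1})$ in $H^{\kappa_1}(\R;X)$. In contrast, $\|e^{\nu s}\zeta^0\|_{L^2(s_*,\infty)}\ge\frac12$.

Since $\zeta^0+\KK^*B(s_*)\zeta^0=0$, the function $\varphi=B\zeta^0$ solves
\begin{equation}\label{eq:adjlog}
\KK^*\varphi+(1+\LL(u)/\lambda)\varphi=h
\end{equation}
on $[s_*,\infty)$. Put $\psi_*=\varphi/(t\lambda)$. Taking adjoints in $\partial_t^\alpha=\lambda(1+\KK)$, which holds on functions vanishing near $t=0$, shows that the right-sided fractional derivative of $\psi_*$ is $t^{-1}(1+\KK^*)\varphi$. So \eqref{eq:adjlog} is equivalent to
\begin{equation}\label{eq:adjforced}
\psi_*(t)=\int_t^\infty Q(r-t)f'(u)\psi_*\dd r+\int_t^\infty(r-t)^{\alpha-1}\ML_{\alpha,\alpha}(-(r-t)^\alpha A)\,h(\log r)\frac{{\rm d}r}r .
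\end{equation}
We extend $\psi_*$ to $(0,\infty)$ by solving this linear Volterra equation backward from $t=e^{s_*}$. The extension is smooth with values in $X$, by the last paragraph of Appendix \ref{appA}. Put $\zeta=(1+\LL(u)/\lambda)\varphi$. We divide $\psi_*,\varphi,\zeta,h$ by $\|e^{\nu s}\zeta\|_{L^2(s_0,\infty)}\ge\frac12$, so that this norm becomes $1$.

Now let $s_*\to\infty$. The last term of \eqref{eq:adjforced} tends to zero in $C^\infty_{\rm loc}((0,\infty);X)$, because $h$ tends to zero both in $C^\infty_{\rm loc}$ and in the weighted $L^2$ norm. Also, $t^N\psi_*$ is bounded in $L^2(e^{s_0},\infty;X)$. Repeated use of Young's inequality in \eqref{eq:adjforced}, followed by Gronwall's inequality, bounds $\psi_*$ locally uniformly. The smoothing property of $Q$ then gives a subsequence converging in $C^1_{\rm loc}((0,\infty);X)$ to a solution $\psi$ of \eqref{eq:adj}. Since $t^N\le r^N$ in \eqref{eq:adj}, the same inequalities show that $(1+t)^N\psi$ is bounded and continuous in $V$ on $[0,\infty)$.

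Suppose that $\psi=0$. With $\chi(s)=\chi_0(s-s_0-1)$ we have
\[
\chi\zeta+\KK^*B\chi\zeta=\chi h+\int_0^\infty K(\sigma)\big(\chi(s)-\chi(s+\sigma)\big)\varphi(s+\sigma)\dd\sigma .
\]
The integral vanishes for $s\ge s_0+1$. For every $s_1\ge s_0+2$, its $C^1$ norm is at most
\[
C\|\varphi\|_{C^1[s_0,s_1]}+C\int_{s_1}^\infty e^{-s}\|\varphi\|\dd s,
\]
so it tends to zero along the subsequence. Lemma \ref{lem:linear} gives $\|\chi\zeta\|_+\to0$. Since also $\zeta\to0$ on $[s_0,s_0+1]$, this contradicts the normalization.
\end{proof}

For $k\ne0$, let $\pp_k=1$ for AC and CH, and $\pp_k=k/|k|$ for MBE. We call $u_0$ \emph{lacunary} if
\begin{equation}\label{eq:lac}
u_0=v_0+\delta_0\sum_{e}\ \sum_{N=2,4,8,\dots}N^{-4}\cos(Ne\cdot x)\,\pp_e ,
\end{equation}
where $v_0\in V$ is a trigonometric polynomial, $\delta_0\ne0$, and $e$ runs over the coordinate unit vectors. Such data are dense in $V$. The next lemma says that at these data every decaying adjoint solution detects some perturbation of $u_0$. Its proof is given in Appendix \ref{appB}.

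\begin{lemma}[Transversality]\label{lem:trans}
Let $u_0$ be lacunary, and let $\psi\in C([0,\infty);V)$ solve \eqref{eq:adj} with $\|\psi(t)\|_V\le C(1+t)^{-3}$. If
\begin{equation}\label{eq:orth}
\int_0^\infty\big(f'(u)\psi,S(t)h\big)\dd t=0\qquad\text{for all }h\in V,
\end{equation}
then $\psi=0$.
\end{lemma}

\begin{theorem}[Eventual energy dissipation]\label{thm:main}
Consider the AC, CH or MBE equation \eqref{eq:pf} with $\alpha\in(0,1)$, $\varepsilon>0$ and $d\le3$. There is an open dense set $\mathcal O\subset V$ with the following property. For every $u_0\in\mathcal O$, the solution converges in $H^2$ at an algebraic rate to a linearly stable equilibrium $u_\infty$, and \eqref{eq:main} holds with $c>0$ and a rational $m\in(1,2]$. In particular, there is $T=T(u_0)$ such that
\[
\frac{\rm d}{{\rm d}t}E(u(t))<0\qquad\text{for all }t\ge T .
\]
\end{theorem}
\begin{proof}
Let $U\subset V$ be a small open ball around a regular datum, so that the same branches serve all data in $U$. For large $n$, let $U_{i,n}$ be the set of $u_0\in U$ whose solution satisfies
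\[
u(s)=J_i(\theta(s),\xi(s)),\qquad\|\xi(s)-u_0\|+\|\xi'(s)\|\le1/s\qquad\text{for all }s\ge n .
\]
These sets are closed in $U$ by Lemma \ref{lem:reg}(1), and they cover $U$ by Lemma \ref{lem:one}. By Baire's theorem, the union of their interiors is dense in $U$. Let $\mathcal O$ be the union of all these interiors over all such balls. It is open, and it is dense by Lemma \ref{lem:generic}.

By Theorem \ref{thm:mono}, it suffices to show that $e_i>0$ and $\LL(J_i(0,u_0))\ge0$ for $u_0$ in the interior of $U_{i,n}$. Suppose that one of these fails. The failure persists for nearby data, so we may assume that $u_0$ is lacunary. In both cases the hypothesis of Lemma \ref{lem:adj} holds, by Lemma \ref{lem:branch}(4) in the first case.

Let $h\in V$, and let $\tilde u,\tilde\xi$ correspond to the datum $u_0+\tau h$, which lies in $U_{i,n}$ for small $\tau$. Put $w=\tilde u-u$ and $\eta=\tilde\xi-\xi=\tau h-\KK w$. For $s\ge n$,
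\[
w=B\eta,\qquad B=\int_0^1D_\xi J_i(\theta,\xi+\sigma\eta)\dd\sigma .
\]
Fix a large $\nu$. By the definition of $U_{i,n}$, there is $s_0$ independent of small $\tau$ such that Lemma \ref{lem:linear} applies to $B$, extended as a constant to $s\le s_0$. With the cutoff $\chi$ used above,
\[
\chi\eta+\KK B\chi\eta=\tau\chi h+\int_0^\infty K(\sigma)\big(\chi(s)-\chi(s-\sigma)\big)w(s-\sigma)\dd\sigma .
\]
The right-hand side vanishes for $s\le s_0$ and involves $w$ only on $(-\infty,s_0+1]$. It is therefore $O(\tau)$ in $C^1(\R;\HH)$, by Lemma \ref{lem:reg}(1). Since $\chi\eta$ and its derivative are bounded, Lemma \ref{lem:linear} gives $\|\chi\eta\|_-\le C|\tau|$. Hence
\begin{equation}\label{eq:lip}
\int_0^\infty(1+t)^{-2\nu-1}\|w\|_V^2\dd t\le C\tau^2 .
\end{equation}

Take $\psi\ne0$ from Lemma \ref{lem:adj} with $N=2\nu+1$. Subtract the equations \eqref{eq:mild} for $\tilde u$ and $u$, pair the result with $f'(u)\psi$, and integrate in time. Fubini's theorem and \eqref{eq:adj} give
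\[
\tau\int_0^\infty\big(f'(u)\psi,S(t)h\big)\dd t=-\int_0^\infty\big(\psi,f(\tilde u)-f(u)-f'(u)w\big)\dd t .
\]
The right-hand side is $O(\tau^2)$ by \eqref{eq:lip}. Thus \eqref{eq:orth} holds, which contradicts Lemma \ref{lem:trans}.
\end{proof}

\begin{remark}
If $\ker\LL(u_\infty)$ is spanned by the derivatives $\partial_{x_l}u_\infty$, then $m=2$. Indeed, in this Morse--Bott case the \L ojasiewicz--Simon inequality holds in the form $|E-E_\infty|\le C\|\nabla E\|^2$ \cite{FM}, and $\|\nabla E(u)\|\le C\lambda$ by Lemma \ref{lem:one}.
\end{remark}

\section{An exceptional solution}\label{sect4}

\begin{theorem}[Eventual energy increase]\label{thm:example}
Let $2/3<\alpha<1$ and $\varepsilon>0$. There is a trigonometric polynomial $u_0$ for which the solution of the AC equation satisfies $\frac{\rm d}{{\rm d}t}E(u(t))>0$ for all large $t$.
\end{theorem}
\begin{proof}
By considering functions of $Nx_1$ with a large integer $N$, we may assume that $d=1$ and that $\varepsilon$ is as large as we wish. A bar denotes the spatial mean.

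For $h\in L^1(0,\infty;H^2)$, let $\mathcal Th$ be the solution of
\[
\partial_t^\alpha w=\varepsilon^2w_{xx}+w-h,\qquad w(0)=\int_0^\infty e^{-t}\,\overline h\dd t .
\]
Then $\mathcal T$ is bounded into $L^3(0,\infty;H^2)$, uniformly for $\varepsilon\ge2$. Indeed, on nonconstant modes the solution kernel is bounded by $C\min(t^{\alpha-1},t^{-1-\alpha})$, which is in $L^3$ because $\alpha>2/3$. On the constant mode, both $\ML_{\alpha,1}(t^\alpha)$ and $t^{\alpha-1}\ML_{\alpha,\alpha}(t^\alpha)$ differ from $e^t/\alpha$ by functions in $L^3$ \cite{GKMR}. By the choice of $w(0)$, the exponential parts combine to $\alpha^{-1}\int_t^\infty e^{t-r}\overline h(r)\dd r$, which is also in $L^3$.

Let $\sigma=\vartheta\varepsilon^{2/(3\alpha)}$ and
\[
v=\sigma\sum_{k=1,2}\ML_{\alpha,1}\big(-(\varepsilon^2k^2-1)t^\alpha\big)\cos kx .
\]
By scaling, $\|v\|_{L^3(0,\infty;H^2)}\le C\vartheta$. For small $\vartheta$, independent of $\varepsilon$, the contraction principle gives $u=v+\mathcal T(u^3)$ with $u-v=O(\vartheta^3)$ in this space. The same estimate on short intervals gives uniqueness in $L^3_{\rm loc}$ for given initial data. So $u$ is the AC solution with
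\[
u_0=c_0+\sigma(\cos x+\cos2x),\qquad c_0=\int_0^\infty e^{-t}\,\overline{v^3}\dd t+O(\vartheta^5).
\]
The mean of $(a\cos x+b\cos2x)^3$ is $\frac34a^2b$. Hence $c_0\ge c\vartheta^3$ for small $\vartheta$, which we now fix.

For $\varepsilon>1$, testing the stationary equation with the zero-mean part of a solution shows that the only equilibria are $v_*=0,\pm1$. They are nondegenerate. The implicit function theorem gives three branches with $q=1$, $m=2$ and
\[
e(0,u_0)=\tfrac12\ip{\LL(v_*)^{-1}(u_0-v_*),u_0-v_*}.
\]
This number is positive for $v_*=\pm1$. For $v_*=0$ it equals $-\pi c_0^2+O(\varepsilon^{4/(3\alpha)-2})$, which is negative for large $\varepsilon$. Condition (R2) holds because $E(0)\ne E(\pm1)$ and $\|u_0-1\|\ne\|u_0+1\|$. Thus $u_0$ is regular. The limit of $u$ is $0$, since $u\in L^3(0,\infty;H^2)$. Theorem \ref{thm:mono} now gives \eqref{eq:main} with $c<0$.
\end{proof}

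By Lemma \ref{lem:reg}(1), data in $\mathcal O$ close to this $u_0$ have increasing energy at arbitrarily late times. So in this case the waiting time in Theorem \ref{thm:main} is not bounded on bounded sets of data.

\section{Conclusion}

For generic initial data, the time-fractional AC, CH and MBE equations relax to a linearly stable equilibrium, and their original energy is strictly decreasing after a finite time, with the power law \eqref{eq:main}. For $\alpha>2/3$, exceptional AC solutions gain energy at all large times.

The proof gives no bound on the waiting time. It also leaves open whether the energy is eventually monotone for non-regular data, whether exceptional solutions exist for $\alpha\le2/3$, and whether the L2 schemes of \cite{QW} obey a discrete version of \eqref{eq:main}.

\appendix
\section{Proof of Lemma \ref{lem:reg}}\label{appA}

The argument is standard; compare \cite{DYZ,LQX}. Since $H^2$ is an algebra, \eqref{eq:Q} and the contraction principle give a unique local solution. It continues as long as its $V$ norm stays bounded.

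For time regularity we use the parameter trick \cite{Ang}. For $c$ near $1$, the function $u(ct)$ solves \eqref{eq:mild} with $S(ct)$ and $cQ(ct)$ in place of $S(t)$ and $Q(t)$. By \eqref{eq:ML} and \eqref{eq:Q}, this equation in $C([0,T];V)$ depends smoothly on $(c,u_0)$. Its linearization is a Volterra equation and is invertible. The implicit function theorem gives (1) with values in $V$, on the interval of existence. The statement in $X$ follows from \eqref{eq:mild}, since $(t\partial_t)^jS(t)$ maps $V$ to $X$ with norm $O(t^{-\alpha})$. We also get $\|t\partial_tu\|=O(t^{\kappa_0})$ as $t\to0$. So $u$ is absolutely continuous in $\HH$, and \eqref{eq:pf} holds mode by mode.

Now \eqref{eq:modified} bounds $u$ in $H^1$, and hence $f(u)$ in $L^2$. By \eqref{eq:Q}, $u$ is bounded in $H^{7/4}$, which is an algebra. Then $u-S(t)u_0$ is bounded in $H^{7/2}$. This gives global existence. It also gives precompactness, because $S(t)u_0\to0$ in $V$.

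Finally, extend $Q$ by zero to $t<0$. By \eqref{eq:Q},
\[
\int_\R\|Q(t+h)-Q(t)\|_{H^2\to H^{7/2}}\dd t\le C|h|^{\kappa_0}.
\]
So convolution with $Q$ raises the H\"older--Zygmund exponent in time by $\kappa_0$. A bounded source supported at a positive distance from $t$ contributes a smooth function with bounded derivatives. Cutoffs and induction give (2). The same argument applies to the backward equations \eqref{eq:adj} and \eqref{eq:adjforced}. \qed

\section{Proof of Lemma \ref{lem:trans}}\label{appB}

Assume that $\psi\ne0$, and put $y=f'(u)\psi$. We first show that $\psi$ vanishes to a finite integer order at $t=0$. We then use the high frequencies of $u_0$ to show that its leading coefficient is zero.

Let $\widetilde\psi(z)=\int_0^\infty t^{z-1}\psi\dd t$ be the Mellin transform, and let a subscript $k$ denote a Fourier coefficient. For $0<\operatorname{Re}z<1$, \eqref{eq:adj} and Fubini's theorem give
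\begin{equation}\label{eq:mellin}
\widetilde\psi_k(z)=\Gamma(z)\int_0^\infty\Theta^z_k(t)\,(\GG y)_k(t)\dd t,\qquad
\Theta_k^z(t)=t^{z+\alpha-1}\ML_{\alpha,z+\alpha}(-a(k)t^\alpha).
\end{equation}
If $\|\psi\|_V=O(t^n)$ as $t\to0$, this identity continues analytically to $\operatorname{Re}z>-n$.

\medskip
\emph{Step 1: $\psi$ does not vanish to infinite order at $t=0$.}
This is a strong unique continuation property; compare \cite{BG} for fractional powers of the heat operator. Suppose that $\|\psi\|_V=O(t^n)$ for all $n$. We insert into \eqref{eq:mellin} the Mellin--Barnes formula \cite{GKMR}
\[
\ML_{\alpha,z+\alpha}(-x)=\frac1{2i}\int_{\operatorname{Re}\zeta=1/2}\frac{x^{\zeta-1}}{\sin(\pi\zeta)\,\Gamma(z+\alpha\zeta)}\dd\zeta .
\]
Since $g(k)\le Ca(k)^{1/2}$, we get
\begin{equation}\label{eq:MB}
\|\widetilde\psi(z)\|_{L^2}\le C\int_\R\Big|\frac{\Gamma(z)}{\Gamma(z+\frac\alpha2+i\alpha\sigma)}\Big|\,\frac{\|\widetilde y(z+\frac\alpha2+i\alpha\sigma)\|_{L^2}}{\cosh\pi\sigma}\dd\sigma .
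\end{equation}
Let $x=\operatorname{Re}z$ be a negative half-integer. The product formula for $\Gamma$ gives
\[
\big|\partial_\omega\log|\Gamma(x+i\omega)|\big|\le\sum_{l\in\mathbb Z}\frac{|\omega|}{(l+\frac12)^2+\omega^2}=\pi\tanh\pi|\omega|\le\pi .
\]
On this line we also have $|\sin\pi(z+\frac\alpha2)|\le|\sin\pi z|$. The reflection and Stirling formulas then give $|\Gamma(z)/\Gamma(z+\frac\alpha2)|\le C|x|^{-\alpha/2}$. So the quotient in \eqref{eq:MB} is at most $C|x|^{-\alpha/2}e^{\pi\alpha|\sigma|}$.

Let $I(x)$ be the norm of $t^x\psi$ in $L^2({\rm d}t/t;L^2)$. We have $\|y\|_{L^2}\le C\|\psi\|_{L^2}$ and $\alpha<1$. Minkowski's inequality and Plancherel's theorem therefore give
\[
I(x)\le C|x|^{-\alpha/2}I(x+\alpha/2).
\]
But $\log I$ is convex, so $I(x+\alpha/2)/I(x)$ stays bounded as $x\to-\infty$. This is a contradiction.

\medskip
\emph{Step 2: the order of vanishing is an integer.}
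Put $\tau=\min(t,1)$ and $|v|_\sigma=\sup_k\ip k^\sigma|v_k|$. Let $\gamma>-1$, and let $\gamma'\in(\gamma,\gamma+\kappa_0)$ be a non-integer. We claim that
\begin{equation}\label{eq:taylor}
y=O\big(\tau^\gamma(1+t)^{-3}\big)\quad\Longrightarrow\quad\psi=\Pi(t)+O(t^{\gamma'})\ \ (t\le1),\qquad\psi=O(t^{-3})\ \ (t\ge1),
\end{equation}
where $\Pi$ is a polynomial of degree less than $\gamma'$. Here both sides may be measured in $H^2$, or $y$ in $|\cdot|_\sigma$ and $\psi$ in $|\cdot|_{\sigma+1}$. To see this, take
\[
\Pi(t)=\sum_{0\le j<\gamma'}\frac{(-t)^j}{j!}\int_0^\infty\partial_r^jQ(r)\,y(r)\dd r .
\]
By \eqref{eq:Q}, the region $r<2t$ contributes $O(t^{\gamma'})$ to $\psi$ and to each term of $\Pi$. Let $l=\lceil\gamma'\rceil$. On $r>2t$, Taylor's formula for $Q(r-t)$ leaves a remainder of size $Ct^l\int_{2t}^\infty r^{\gamma'-l-1}\dd r=O(t^{\gamma'})$. The bound for $t\ge1$ is immediate.

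By Step 1, the supremum $\gamma_*$ of all $\gamma$ with $\|\psi\|_V=O(t^\gamma)$ is finite. We apply \eqref{eq:taylor} with $\gamma<\gamma_*<\gamma'$ and find that $\Pi\neq0$. So there is an integer $n\ge0$ such that
\begin{equation}\label{eq:lead}
t^{-n}\psi(t)\to\psi^0\ne0\quad\text{in }V\qquad(t\to0).
\end{equation}

\medskip
\emph{Step 3: high frequencies of products.}
Let $\varpi\in\{2,4\}$ be the order of $A$, and put $\omega_t(k)=\ip k^4(1+\tau^\alpha\ip k^\varpi)$. We claim that
\begin{equation}\label{eq:fourier}
|u_k|\le\frac C{\omega_t(k)},\qquad|(u-Su_0)_k|\le\frac C{\ip k\,\omega_t(k)},\qquad|\psi_k|\le\frac{C\tau^n(1+t)^{-3}}{\ip k\,\omega_t(k)} .
\end{equation}
Functions in $H^2$ have summable Fourier coefficients. Hence, for $\sigma\ge0$,
\[
|f(u)|_\sigma\le C(1+|u|_\sigma),\qquad|y|_\sigma\le C(|\psi|_\sigma+|u|_\sigma\|\psi\|_V).
\]
By \eqref{eq:lac}, $|Su_0|_4\le C$ and $|Su_0|_{4+\varpi}\le C\tau^{-\alpha}$. Convolution with $Q$ raises $\sigma$ by one and preserves the bounds $1$ and $\tau^{-\alpha}$. Induction on $\sigma$, starting from $\sigma=2$, gives the first two estimates. The third follows by the same induction from \eqref{eq:taylor}, with $\gamma=n$ for $\sigma\le4$ and $\gamma=n-\alpha$ for $\sigma\le4+\varpi$. At each stage $\Pi$ has no terms of degree below $n$, by \eqref{eq:lead}.

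Fix a coordinate vector $e$ and $l\in\mathbb Z^d$. Write $\pp=\pp_e$ and $\varrho(t)=\tau^n(1+t)^{-2}$. Let $P$ be a matrix-valued polynomial of degree at most two. As $N\to\infty$ through powers of $2$, we have, uniformly in $t$,
\begin{equation}\label{eq:amp}
N^4\big(P(u)\psi\big)_{Ne+l}=\ML_{\alpha,1}(-a(Ne)t^\alpha)\Big[\frac{\delta_0}2\big((\partial_\pp P)(u)\psi\big)_l+o(1)\varrho(t)\Big].
\end{equation}
This is an elementary form of paralinearization \cite{Bony}. To prove it, note that in each term of the convolution sum one frequency has size at least $N/4$. By \eqref{eq:fourier} and $d\le3$, the terms in which a second frequency exceeds $R$ contribute at most
\[
\frac CR\,\frac{N^4\tau^n(1+t)^{-3}}{\omega_t(Ne)}\le\frac CR\,\varrho(t)\,\ML_{\alpha,1}(-a(Ne)t^\alpha)
\]
to the left-hand side. In the remaining terms the large frequency is $Ne+O(R)$. If it belongs to $\psi$ or to $u-Su_0$, we gain a factor $1/N$ from \eqref{eq:fourier}. If it belongs to $Su_0$, it must equal $Ne$, where $u_0$ has the coefficient $\frac12\delta_0N^{-4}\pp$. Letting $N\to\infty$ and then $R\to\infty$ proves \eqref{eq:amp}.

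\medskip
\emph{Step 4: a chain of vanishing moments.}
Put $z_j=1-n-j\alpha$. Let $Z^j=\pp\cdot\psi$ for odd $j$ and $Z^j=F'''(u)[\pp,\pp,\psi]$ for even $j$. Let $j_*\ge2$ be the first integer with $j_*\alpha\ge1$. We show that
\begin{equation}\label{eq:chain}
\int_0^\infty t^{z_j-1}Z^j\dd t=0\quad(1\le j<j_*),\qquad\lim_{t\to0}t^{-n}Z^{j_*}=0 .
\end{equation}

We begin with $j=1$. If $n=0$, then $\Theta_k^{z_1}=\ML_{\alpha,1}(-a(k)t^\alpha)$, so \eqref{eq:orth} and \eqref{eq:mellin} give $\widetilde\psi(z_1)=0$. If $n\ge1$, then $\Gamma$ has a pole at $1-n$ while $\widetilde\psi$ does not. So the integral in \eqref{eq:mellin} vanishes at $z=1-n$. Since $\Theta_k^{z_1}=-a(k)\Theta_k^{1-n}$, we again get $\widetilde\psi(z_1)=0$.

Suppose that the identity in \eqref{eq:chain} holds for some $j<j_*$, and let $k=Ne+l$ with $N$ large. If $j$ is even, then
\[
\int_0^\infty\Lambda_N\,Z^j_k\dd t=0,\qquad\Lambda_N=t^{z_j-1}.
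\]
If $j$ is odd, then $\widetilde\psi_k(z_j)=0$, because $\psi_k$ is parallel to $\pp_k$ and $\pp_k\to\pp$. So \eqref{eq:mellin} gives
\[
\int_0^\infty\Lambda_N\,\pp_k\cdot y_k\dd t=0,\qquad\Lambda_N=(-1)^na(k)\Theta_k^{z_j}.
\]
In the odd case, $\Lambda_N=a(k)(-\partial_t)^n[t^{b-1}\ML_{\alpha,b}(-a(k)t^\alpha)]$ with $b=1-(j-1)\alpha\in(\alpha,1]$. This is nonnegative by complete monotonicity. By \eqref{eq:ML}, in both cases $0\le\Lambda_N\le Ct^{z_j-1}$, and $\Lambda_N$ converges pointwise to a positive multiple of $t^{z_j-1}$.

We now insert \eqref{eq:amp}, using $F''''[\pp,\pp,\pp,\psi]=6\,\pp\cdot\psi$ in the even case. This gives
\[
\int_0^\infty\frac{Z^{j+1}_l}{\varrho}\dd\mu_N=o(1)\,\mu_N(0,\infty),\qquad
{\rm d}\mu_N=a(Ne)\,\ML_{\alpha,1}(-a(Ne)t^\alpha)\,\Lambda_N\,\varrho\dd t .
\]
The function $Z^{j+1}_l/\varrho$ is bounded and continuous on $[0,\infty)$ by \eqref{eq:lead}. Each $\mu_N$ is a finite positive measure. The densities are bounded by $Ct^{z_{j+1}-1}\varrho$ and converge pointwise to a positive multiple of $t^{z_{j+1}-1}\varrho$. This function equals $t^{-(j+1)\alpha}(1+t)^{-2}$ for $t\le1$ and is integrable at infinity.

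If $j+1<j_*$, dominated convergence gives the identity in \eqref{eq:chain} for $j+1$, since $l$ is arbitrary. If $j+1=j_*$, the total mass of $\mu_N$ tends to infinity by Fatou's lemma, while the mass outside any neighborhood of $0$ stays bounded. The normalized measures then converge to the Dirac mass at $0$, which gives the limit in \eqref{eq:chain}.

\medskip
\emph{Step 5: the leading coefficient vanishes.}
If $j_*$ is odd, \eqref{eq:chain} says that $\pp_e\cdot\psi^0=0$ for every $e$, so $\psi^0=0$. If $j_*$ is even, put $U=\bar m+u_0$. Then \eqref{eq:chain} says that
\[
2\,U\cdot\psi^0+4\,(U\cdot\pp_e)(\psi^0\cdot\pp_e)=0\qquad\text{for every }e .
\]
Summing over $e$ gives $U\cdot\psi^0=0$, and hence $(U\cdot\pp_e)(\psi^0\cdot\pp_e)=0$ for every $e$.

The function $U\cdot\pp_e$ does not vanish on any open set. Indeed, for every smooth $\chi$ with nonzero mean $\overline\chi$, \eqref{eq:lac} gives $N^4(\chi\,U\cdot\pp_e)_{Ne}\to\frac12\delta_0\overline\chi\ne0$. Since $\psi^0$ is continuous, again $\psi^0=0$. This contradicts \eqref{eq:lead}. \qed

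\begin{thebibliography}{99}

\bibitem{TYZ} T. Tang, H. Yu, and T. Zhou. On energy dissipation theory and numerical stability for time-fractional phase-field equations. \emph{SIAM J. Sci. Comput.} 41, 2019.

\bibitem{DYZ} Q. Du, J. Yang, and Z. Zhou. Time-fractional Allen--Cahn equations: analysis and numerical methods. \emph{J. Sci. Comput.} 85, 2020.

\bibitem{QTY} C. Quan, T. Tang, and J. Yang. How to define dissipation-preserving energy for time-fractional phase-field equations. \emph{CSIAM Trans. Appl. Math.} 1, 2020.

\bibitem{LQX} D. Li, C. Quan, and J. Xu. Energy-dissipation for time-fractional phase-field equations. arXiv:2106.11163.

\bibitem{LTZ} H.-L. Liao, T. Tang, and T. Zhou. An energy stable and maximum bound preserving scheme with variable time steps for time fractional Allen--Cahn equation. \emph{SIAM J. Sci. Comput.} 43, 2021.

\bibitem{FKW} M. Fritz, U. Khristenko, and B. Wohlmuth. Equivalence between a time-fractional and an integer-order gradient flow: the memory effect reflected in the energy. arXiv:2106.10985.

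\bibitem{QTWY} C. Quan, T. Tang, B. Wang, and J. Yang. A decreasing upper bound of energy for time-fractional phase-field equations. arXiv:2202.12192.

\bibitem{QW} C. Quan and B. Wang. Energy stable L2 schemes for time-fractional phase-field equations. arXiv:2108.08437.

\bibitem{Fritz} M. Fritz. A semiconvex counterexample to energy monotonicity for time-fractional gradient flows. arXiv:2608.01188.

\bibitem{VZ} V. Vergara and R. Zacher. Lyapunov functions and convergence to steady state for differential equations of fractional order. \emph{Math. Z.} 259, 2008.

\bibitem{CDST} N. D. Cong, T. S. Doan, S. Siegmund, and H. T. Tuan. On stable manifolds for fractional differential equations in high dimensional spaces. arXiv:1603.05340.

\bibitem{DIL} D. Drusvyatskiy, A. D. Ioffe, and A. S. Lewis. Generic minimizing behavior in semi-algebraic optimization. arXiv:1504.07694.

\bibitem{Paw} W. Paw\l ucki. Le th\'eor\`eme de Puiseux pour une application sous-analytique. \emph{Bull. Polish Acad. Sci. Math.} 32, 1984.

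\bibitem{Daf} C. M. Dafermos. The second law of thermodynamics and stability. \emph{Arch. Rational Mech. Anal.} 70, 1979.

\bibitem{GKMR} R. Gorenflo, A. A. Kilbas, F. Mainardi, and S. V. Rogosin. \emph{Mittag-Leffler Functions, Related Topics and Applications}. Springer, 2014.

\bibitem{DM} L. van den Dries and C. Miller. Geometric categories and o-minimal structures. \emph{Duke Math. J.} 84, 1996.

\bibitem{FM} P. M. N. Feehan and M. Maridakis. \L ojasiewicz--Simon gradient inequalities for analytic and Morse--Bott functions on Banach spaces. \emph{J. Reine Angew. Math.} 765, 2020.

\bibitem{Ang} S. B. Angenent. Nonlinear analytic semiflows. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115, 1990.

\bibitem{BG} A. Banerjee and N. Garofalo. Monotonicity of generalized frequencies and the strong unique continuation property for fractional parabolic equations. arXiv:1709.07243.

\bibitem{Bony} J.-M. Bony. Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires. \emph{Ann. Sci. \'Ecole Norm. Sup.} 14, 1981.

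\end{thebibliography}

\end{document}
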